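\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newenvironment{pf}{\par\smallskip{\bf Proof:}}{\qed\par\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title{Integral extensions from finite Hopf actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smash product with a finite dimensional Hopf algebra is fully integral over its coefficient algebra, using quiver representations obtained from the interlacing. It follows that a module algebra over a semi-simple Hopf algebra is fully integral over its invariants, which answers a question of S. Montgomery. The main step is a bound of Clifford type for the length of a simple module restricted to the coefficient algebra. The field and the module algebra are arbitrary.
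\end{abstract}
\maketitle

\section{Introduction}

A commutative algebra is integral over the invariants of any finite group of automorphisms. In geometric terms, this is the reason why the quotient of an affine variety by a finite group is a finite map. For a non-commutative algebra the coefficients of an equation cannot be collected on one side. Following W. Schelter \cite{sc}, one says that $r$ is integral over a subalgebra if some power $r^n$ is a sum of products in which $r$ occurs fewer than $n$ times, the other factors lying in the subalgebra. Full integrality is the multilinear version of this condition.

In non-commutative geometry finite groups are replaced by finite dimensional Hopf algebras. An action of such a Hopf algebra $H$ on an algebra $A$ gives two extensions
$$A^H\ \subset\ A\ \subset\ A\#H,$$
where the smash product $A\#H$ is a twisted tensor product of $A$ and $H$. S. Montgomery asked whether $A$ is integral over $A^H$ whenever $H$ is semi-simple, see \cite[Chapter 4]{mo} and the survey by S. Skryabin \cite{sk}.

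R. Par\'e and W. Schelter \cite{ps} showed that a matrix ring is integral over its coefficient ring, and M. Lorenz and D. Passman \cite{lp} extended this to finite normalizing extensions. Integrality over the fixed ring of a finite group of invertible order was proved by D. Passman \cite{pa} for abelian groups and by D. Quinn \cite{q1} in general. In \cite{q2} Quinn treated smash products with restricted enveloping algebras, and invariants of semi-simple cocommutative Hopf algebras. These arguments need generators which normalize the smaller ring, at least up to a filtration, and a general Hopf algebra does not supply them. In another direction M. Eryashkin \cite{er} obtained integrality over $A^H$ when $A$ satisfies a polynomial identity and $H$ is semi-simple and cosemi-simple over an algebraically closed field.

In this paper we answer the question affirmatively. We first prove that $A\#H$ is fully integral over $A$ for every finite dimensional $H$, with a degree depending only on $\dim H$ (Theorem \ref{smash}). We infer that $A$ is fully integral over $A^H$ as soon as the trace map is surjective (Theorem \ref{invariants}). The Hopf algebras for which every module algebra is integral over its invariants are exactly the semi-simple ones (Theorem \ref{characterization}).

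A similar point of view appears in the work of C. Cibils \cite{ci} on non-commutative duplicates. There a twisted tensor product is replaced by its interlacing, the braiding conditions turn the interlacing into data carried by a quiver, and the structure of the algebra is read from the quiver. As $A$ is now arbitrary, we apply the interlacing to finite dimensional pieces of a module. Each piece gives a representation of the quiver with two vertices and $\dim H$ parallel arrows. By the braiding condition, tensoring a piece with an $H$-module only replaces this representation by a sum of copies of itself. This fact is our substitute for normalizing generators.

From it we deduce that a simple $A\#H$-module has length at most $\dim H$ over $A$ (Theorem \ref{clifford}), and that a Noetherian $A\#H$-module is Noetherian over $A$ (Corollary \ref{noeth}). The corresponding statements for finite normalizing extensions go back to E. Formanek and A. Jategaonkar \cite{fj}. We also remove the hypothesis of finite Goldie rank from a theorem of J. Bergen, M. Cohen and D. Fischman \cite{bcf}. In the last section we apply the results on modules to the prime quotients of $A\#H$, viewed as bimodules, and obtain the integral equations.

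Two ideas are borrowed. The use of a largest destabilizing subobject is due to G. Harder and M. S. Narasimhan \cite{hn}; for stability of quiver representations see A. King \cite{ki}. Counting arguments based on the isomorphism $H\otimes H\cong H^{\dim H}$ are familiar, under finiteness hypotheses, from P. Etingof and V. Ostrik \cite{eo} and from \cite{sk2}.

\section{Smash products and interlacings}

Let $k$ be a field. Algebras are associative with unit, modules are left modules, and tensor products and dimensions are over $k$. Throughout, $H$ is a Hopf algebra of finite dimension $d$, with counit $\varepsilon$, antipode $S$ and coproduct $h\mapsto h_1\otimes h_2$, summation being understood. The dual $H^*$ acts on $H$ by $f\rightharpoonup h=h_1f(h_2)$.

We use the following standard facts, see \cite[Chapters 2 and 9]{mo}. The antipode is bijective. The elements $\Lambda$ such that $h\Lambda=\varepsilon(h)\Lambda$ for all $h$ form a line, and we fix a non zero one. Then $H^*\rightharpoonup\Lambda=H$, and $H$ is semi-simple if and only if $\varepsilon(\Lambda)\neq0$. Finally, the left multiplications and the action of $H^*$ generate the algebra $\End_k(H)$.

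\begin{defn}
The \emph{interlacing} of an $H$-module $U$ is the map
$$\tau_U:H\otimes U\longrightarrow U\otimes H,\qquad \tau_U(h\otimes u)=h_1u\otimes h_2.$$
\end{defn}

Tensor products of $H$-modules carry the diagonal action.

\begin{lem}\label{tau}
Let $U$ and $Z$ be $H$-modules.
\begin{enumerate}
\item The map $\tau_U$ is bijective.
\item The braiding condition $\tau_{Z\otimes U}=(1_Z\otimes\tau_U)(\tau_Z\otimes1_U)$ holds.
\item We have $\tau_U\bigl(hS(g_1)\otimes g_2u\bigr)=h_1u\otimes h_2S(g)$ for $g,h\in H$ and $u\in U$.
\end{enumerate}
\end{lem}

\begin{pf}
The inverse of $\tau_U$ is $u\otimes h\mapsto h_2\otimes S^{-1}(h_1)u$. Both sides of (2) send $h\otimes z\otimes u$ to $h_1z\otimes h_2u\otimes h_3$. The left side of (3) equals $h_1S(g_2)g_3u\otimes h_2S(g_1)$, and the antipode axiom applies.
\end{pf}

Let $A$ be an $H$-module algebra. The smash product
$$F=A\#H$$
is the twisted tensor product with interlacing $\tau_A$, so that $ha=(h_1\cdot a)h_2$ in $F$. Since $\tau_A$ is bijective, a basis of $H$ is a basis of $F$ both as a left and as a right $A$-module. The formula $f\rightharpoonup(ah)=a(f\rightharpoonup h)$ makes $F$ an $H^*$-module algebra, on which $H^*$ acts by $A$-bimodule maps.

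\begin{defn}
Let $B$ be a subalgebra of $R$. A \emph{$B$-monomial of degree $p$} in elements $r_1,\dots,r_n$ of $R$ is a product $b_0r_{i_1}b_1\cdots r_{i_p}b_p$ with $b_0,\dots,b_p\in B$. An element $r$ is \emph{integral of degree $n$} over $B$ if $r^n$ is a sum of $B$-monomials in $r$ of degrees less than $n$. The algebra $R$ is \emph{integral} over $B$ if each of its elements is. It is \emph{fully integral of degree $n$} over $B$ if every product $r_1\cdots r_n$ is a sum of $B$-monomials in $r_1,\dots,r_n$ of degrees less than $n$.
\end{defn}

The Hopf structure will be essential: a twisted tensor product of $A$ with a two dimensional semi-simple algebra need not be integral over $A$.

\begin{ex}
By \cite[Section 2]{ci}, the rule $Xa=\delta(a)+f(a)X$ defines a twisted tensor product of $A$ and $k[X]/(X^2-X)$ whenever $f$ is an algebra endomorphism of $A$ and the linear map $\delta$ satisfies
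$$\delta(aa')=f(a)\delta(a')+\delta(a)a',\qquad\delta^2=\delta,\qquad f=f^2+\delta f+f\delta.$$
Let $A=k\langle b,c\rangle$ and let $f$ send an element to its constant term. Let $\delta(1)=0$, and let $\delta$ replace the first letter of a non empty word by $c$. The conditions hold. Put $r=bX$ and $M_n=A\oplus\sum_{0\leq l<n}Abc^lX$. Then $AM_n\subset M_n$ and $rM_n\subset M_{n+1}$, so $M_n$ contains all the $A$-monomials in $r$ of degree at most $n$. However $r^n=bc^{n-1}X$ is not in $M_{n-1}$. Hence $r$ is not integral over $A$.
\end{ex}

\section{Marked modules and quivers}

In this section all vector spaces are finite dimensional.

\begin{defn}
A \emph{marked module} is an $H$-module $U$ together with a vector subspace $P$. The \emph{slope} of a non zero submodule $W$ is $\dim(W\cap P)/\dim W$. The marked module is \emph{semi-stable} if $U\neq0$ and no submodule has a larger slope than $U$.
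\end{defn}

We want to show that $(Z\otimes U,Z\otimes P)$ inherits semi-stability from $(U,P)$. The submodules of a tensor product are hard to describe, so we move the problem to a quiver. To a marked module we attach the subspace
$$Q=\tau_U(H\otimes P)\ \subset\ U\otimes H.$$
Given a basis of $H$, this inclusion consists of $d$ linear maps $Q\to U$. In other words $(U,Q)$ is a representation of the quiver with two vertices and $d$ parallel arrows.

Fix a real number $t$. For any vector space $U$, any subspace $Q\subset U\otimes H$ and any subspace $W\subset U$ put
$$\varphi(W)=\frac1d\dim\bigl(Q\cap(W\otimes H)\bigr)-t\dim W.$$

\begin{lem}\label{dictionary}
Let $(U,Q)$ be the representation attached to a marked module $(U,P)$.
\begin{enumerate}
\item If $W$ is a submodule of $U$, then $\varphi(W)=\dim(W\cap P)-t\dim W$.
\item For every $H$-module $Z$, the representation attached to $(Z\otimes U,Z\otimes P)$ is $(Z\otimes U,Z\otimes Q)$.
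\end{enumerate}
\end{lem}

\begin{pf}
For a submodule we have $W\otimes H=\tau_U(H\otimes W)$, hence $Q\cap(W\otimes H)=\tau_U(H\otimes(W\cap P))$. This gives (1). The braiding condition and the bijectivity of $\tau_Z$ give
$\tau_{Z\otimes U}(H\otimes Z\otimes P)=(1_Z\otimes\tau_U)(Z\otimes H\otimes P)=Z\otimes Q$.
\end{pf}

Note that the representation in (2) does not depend on the action of $H$ on $Z$. We call a subspace \emph{extremal} if $\varphi$ attains its maximum on it, the maximum being taken over all subspaces. Such subspaces exist because $\varphi$ takes finitely many values.

\begin{lem}\label{extremal}
Every representation $(U,Q)$ has an extremal subspace $U_t$ containing all the others. If $Z$ is a non zero vector space, the largest extremal subspace of $(Z\otimes U,Z\otimes Q)$ is $Z\otimes U_t$, and $\varphi(Z\otimes U_t)=(\dim Z)\,\varphi(U_t)$.
\end{lem}

\begin{pf}
The spaces $Q\cap(W\otimes H)$ and $Q\cap(W'\otimes H)$ meet in $Q\cap((W\cap W')\otimes H)$, and their sum lies in $Q\cap((W+W')\otimes H)$. Therefore
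$$\varphi(W)+\varphi(W')\leq\varphi(W\cap W')+\varphi(W+W').$$
So a sum of extremal subspaces is extremal, which proves the first assertion.

The largest extremal subspace of $Z\otimes U$ is preserved by $GL(Z)$, since this group preserves $Z\otimes Q$. As $GL(Z)$ generates the algebra $\End_k(Z)$, the subspace has the form $Z\otimes W$. Now $\varphi(Z\otimes W')=(\dim Z)\,\varphi(W')$ for every subspace $W'$ of $U$. Hence $W$ and $Z\otimes U_t$ are both extremal, and $W=U_t$.
\end{pf}

\begin{prop}\label{stable}
If $(U,Q)$ is attached to a marked module $(U,P)$, then $U_t$ is an $H$-submodule.
\end{prop}

\begin{pf}
Let $Z$ be the space $H$ with the action $g\cdot h=hS(g)$, and consider the marked module $(Z\otimes U,Z\otimes P)$. By Lemma \ref{tau} (3) the subspace $Y=\tau_U^{-1}(U_t\otimes H)$ is a submodule of $Z\otimes U$. By Lemma \ref{dictionary},
\begin{eqnarray*}
\varphi(Y)&=&\dim\bigl(Y\cap(Z\otimes P)\bigr)-t\dim Y\\
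&=&\dim\bigl((U_t\otimes H)\cap Q\bigr)-td\dim U_t\ =\ d\,\varphi(U_t).
\end{eqnarray*}
Lemma \ref{extremal} shows that $Y$ is extremal, hence contained in $Z\otimes U_t$. The dimensions agree, so $\tau_U(H\otimes U_t)=U_t\otimes H$. Applying $1\otimes\varepsilon$ we get $HU_t=U_t$.
\end{pf}

\begin{thm}\label{tensor}
Let $(U,P)$ be a semi-stable marked module of slope $t$, let $Z$ be an $H$-module, and let $\pi:Z\otimes U\to Y$ be a surjective map of $H$-modules. Then
$$\dim\pi(Z\otimes P)\ \geq\ t\dim Y.$$
\end{thm}

\begin{pf}
We may assume $Z\neq0$. By semi-stability $\varphi\leq0$ on the submodules of $U$. Hence $\varphi(U_t)\leq0$ by Proposition \ref{stable}, and $\varphi\leq0$ on all subspaces of $Z\otimes U$ by Lemma \ref{extremal}. For the submodule $\ker\pi$ this reads
$$\dim\bigl(\ker\pi\cap(Z\otimes P)\bigr)\leq t\dim\ker\pi.$$
It remains to subtract this from the equality $\dim(Z\otimes P)=t\dim(Z\otimes U)$.
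\end{pf}

\section{Simple modules}

We return to $F=A\#H$ and to modules of arbitrary dimension.

\begin{defn}
Let $V$ be a simple $F$-module and let $D=\End_F(V)$. The \emph{density} of an $A$-submodule $N$ of $V$ is
$$\rho(N)=\sup_U\frac{\dim(U\cap N)}{\dim U}\ \in[0,1],$$
where $U$ runs over the non zero finite dimensional $H$-submodules of $V$. We say that $N$ is \emph{characteristic} if $DN\subset N$.
\end{defn}

It is enough to take the supremum over those $U$ for which $(U,U\cap N)$ is semi-stable, since any $U$ can be replaced by a submodule of largest slope.

\begin{prop}\label{gap}
Let $N'\subsetneq N$ be $A$-submodules of a simple $F$-module $V$. If $N$ is characteristic, then $\rho(N)\geq\rho(N')+d^{-2}$.
\end{prop}

\begin{pf}
Let $U\subset V$ be a finite dimensional $H$-submodule, put $P=U\cap N'$, and assume that $(U,P)$ is semi-stable of slope $t$. We have to prove that $\rho(N)\geq t+d^{-2}$.

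Fix $x\in N\setminus N'$. A non zero $u\in U$ belongs to a finite $D$-basis of $DU$. By the Jacobson density theorem some $s\in F$ sends $u$ to $x$ and the other basis vectors to $0$. Then $su\notin N'$ and $sU\subset Dx\subset N$. As $U$ is finite dimensional, there are $s_1,\dots,s_m\in F$ such that the map
$$\sigma:U\longrightarrow V^m,\qquad\sigma(u)=(s_1u,\dots,s_mu)$$
takes its values in $N^m$ and is injective modulo $N'^m$. Here the exponent denotes a direct sum.

Write $s_i=\sum_{l=1}^da_{il}h^{(l)}$, where the $h^{(l)}$ form a basis of $H$. Let $Z$ be the $H$-submodule of $A^m$ generated by the $d$ vectors $(a_{1l},\dots,a_{ml})$. Then $\dim Z\leq d^2$, whatever the value of $m$. The map
$$\pi:Z\otimes U\longrightarrow V^m,\qquad(a_1,\dots,a_m)\otimes u\longmapsto(a_1u,\dots,a_mu)$$
is $H$-linear. Its image $Y$ contains $\sigma(U)$, and $0<\dim Y\leq d^2\dim U$. Since $\pi(Z\otimes P)\subset N'^m$, the space $Y\cap N^m$ contains the direct sum of $\pi(Z\otimes P)$ and $\sigma(U)$. Theorem \ref{tensor} gives
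$$\dim(Y\cap N^m)\ \geq\ t\dim Y+\dim U\ \geq\ (t+d^{-2})\dim Y.$$

On the other hand, let $Y_i$ consist of the vectors of $Y$ whose first $i$ coordinates vanish. The next coordinate identifies $Y_i/Y_{i+1}$ with an $H$-submodule of $V$, and embeds $(Y_i\cap N^m)/(Y_{i+1}\cap N^m)$ in the intersection of that submodule with $N$. Summing over $i$ we obtain $\dim(Y\cap N^m)\leq\rho(N)\dim Y$, and the result follows.
\end{pf}

We denote by $\rad^iV$ and $\soc^iV$ the terms of the radical and socle series of $V$ as an $A$-module. Here the radical of a module is the intersection of its maximal submodules.

\begin{cor}\label{series}
Let $V$ be a simple $F$-module. Then $\rad^{d^2}V=0$, and every $\soc^iV$ has finite length over $A$.
\end{cor}

\begin{pf}
Let $N$ be characteristic, and choose $U$ with $\dim(U\cap N)/\dim U>\rho(N)-d^{-2}$. The submodule $N'=A(U\cap N)$ has density larger than $\rho(N)-d^{-2}$, so $N'=N$ by the Proposition. Thus characteristic submodules are finitely generated.

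The non zero elements of $D$ are $A$-automorphisms of $V$, so the terms of both series are characteristic. Each layer of the socle series is then finitely generated and semi-simple, hence of finite length. If $\rad^iV\neq0$, it has a maximal submodule, so $\rad^{i+1}V$ is strictly smaller. By the Proposition this can happen at most $d^2$ times.
\end{pf}

Neither assertion alone implies that $V$ has finite length. We will combine them through a duality, which we set up in the generality needed in the next section. Recall that a non zero module is \emph{uniform} if any two non zero submodules have non zero intersection.

Let $V$ be a uniform $F$-module. Choose an injective $F$-module $E$ containing $F\otimes_A(V/N)$ for every $A$-submodule $N$ of $V$. Since $F$ is a free right $A$-module with a basis containing $1$, the module $E$ is injective over $A$ and every $A$-subquotient of $V$ embeds in $E$. Put
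$$\Gamma=\End_A(E),\qquad V^\vee=\varinjlim_{V'}\ \Hom_A(V',E),$$
where $V'$ runs over the non zero $F$-submodules of $V$ and the transition maps are the restrictions. Composition makes $V^\vee$ a $\Gamma$-module. We write $H^{\rm cop}$ for $H$ with the opposite coproduct.

\begin{lem}\label{dual}
The algebra $\Gamma$ is an $H^{\rm cop}$-module algebra, and $V^\vee$ is a simple $\Gamma\#H^{\rm cop}$-module.
\end{lem}

\begin{pf}
For an $A$-linear map $\psi$ between two $F$-modules put
$$(h\cdot\psi)(v)=h_2\,\psi\bigl(S^{-1}(h_1)v\bigr).$$
This map is $A$-linear, because
$$(h\cdot\psi)(av)=\bigl(h_3S^{-1}(h_2)\cdot a\bigr)\,h_4\,\psi\bigl(S^{-1}(h_1)v\bigr)=a\,(h\cdot\psi)(v).$$
We obtain an action of $H$ which commutes with restriction to $F$-submodules and satisfies $h\cdot1=\varepsilon(h)1$ and $h\cdot(\gamma\psi)=(h_2\cdot\gamma)(h_1\cdot\psi)$. This gives both structures. Moreover $V^\vee\neq0$, as $V$ embeds in $E$ over $A$.

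Let $\psi:V'\to E$ represent a non zero element of $V^\vee$, and let $\psi_1,\dots,\psi_d$ span $H\cdot\psi$. The identity $\psi_i(hv)=h_1\bigl(S(h_2)\cdot\psi_i\bigr)(v)$ shows that the common kernel of the $\psi_i$ is an $F$-submodule. Since $\psi$ vanishes on it, it is zero. Hence $(\psi_1,\dots,\psi_d):V'\to E^d$ is injective. Any element of $V^\vee$ is represented by a map $\chi:V''\to E$ with $V''\subset V'$. By injectivity of $E$ over $A$ there are $\gamma_i\in\Gamma$ with $\chi=\sum\gamma_i\psi_i$ on $V''$. So $\psi$ generates $V^\vee$.
\end{pf}

For an $A$-module $L$ we put $\Ind L=F\otimes_AL$. This is an exact functor, and $\Ind L=H\otimes L$ as a vector space.

\begin{prop}\label{finite}
A simple $F$-module has finite length over $A$. If $L$ is a simple $A$-module, then $\Ind L$ has finite length over $F$.
\end{prop}

\begin{pf}
Let $V$ be a simple $F$-module, so that $V^\vee=\Hom_A(V,E)$. By Lemma \ref{dual} and Corollary \ref{series}, each term $\soc^iV^\vee$ of the socle series of $V^\vee$ over $\Gamma$ has finite length. The functor $\Hom_A(-,E)$ is exact. It takes a simple subquotient $L$ of $V$ to a simple $\Gamma$-module, since a non zero map $L\to E$ exists and every map $L\to E$ factors through any such one.

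We prove by induction that $V/\rad^iV$ has finite length, the case $i=0$ being trivial. Assume this for $i$, and let $N$ be a finite intersection of maximal submodules of $\rad^iV$. Then $V/N$ has finite length and has a filtration with $i+1$ semi-simple factors. Hence the submodule $\Hom_A(V/N,E)$ of $V^\vee$ has the same length as $V/N$ and lies in $\soc^{i+1}V^\vee$. The length of $V/N$ is therefore bounded independently of $N$. So there is a smallest $N$, and it equals $\rad^{i+1}V$. This completes the induction. Since $\rad^{d^2}V=0$, the first assertion follows.

Let $L$ be a simple $A$-module. The action of $H^*$ on $F$ makes $\Ind L=H\otimes L$ a module over $F\#H^*$. Since $H$ and $H^*$ generate $\End_k(H)$, a submodule has the form $H\otimes L'$, and $L'$ is an $A$-submodule because $a(1\otimes l)=1\otimes al$. So $\Ind L$ is simple over $F\#H^*$, and the first assertion applies to the action of $H^*$ on $F$.
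\end{pf}

A second quiver, whose vertices are simple modules, now gives the exact bound.

\begin{thm}\label{clifford}
Let $H$ be a Hopf algebra of finite dimension $d$ and let $A$ be an $H$-module algebra. Every simple $A\#H$-module has length at most $d$ over $A$.
\end{thm}

\begin{pf}
For an $F$-module $M$ let $\Phi M=\Ind M$, where $M$ is first restricted to $A$. The functor $\Phi$ is exact, $M$ is a quotient of $\Phi M$, and $\Phi$ preserves finite length by Proposition \ref{finite}. The interlacing $\tau_M$ identifies $\Phi M$ with $M\otimes H$, on which $A$ acts through the first factor and $H$ acts diagonally. For any $A$-module $L$ we have
\begin{equation}\label{absorb}
\Phi(\Ind L)\cong(\Ind L)^d.
\end{equation}
Indeed, the $A$-linear map $l\otimes g\mapsto1\otimes l\otimes g$ from $L\otimes H\cong L^d$ to $(\Ind L)\otimes H$ extends to the $F$-linear bijection $h\otimes l\otimes g\mapsto h_1\otimes l\otimes h_2g$.

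Let $V$ be simple, and let $V_0=V,V_1,\dots,V_q$ be the distinct composition factors of $\Phi V$. By (\ref{absorb}) the composition factors of each $\Phi V_j$ belong to this list. Consider the quiver with vertices $0,\dots,q$ and with $c_{ij}=[\Phi V_j:V_i]$ arrows from $j$ to $i$. Its matrix satisfies $c^2=dc$, again by (\ref{absorb}), and $c_{i0}>0$ for all $i$.

We claim that every vertex has an arrow back to $0$. Let $\Sigma=\{j\mid c_{0j}=0\}$ and note that $0\notin\Sigma$. No arrow leaves $\Sigma$, since $c_{0i}c_{ij}\leq dc_{0j}$. Put $w_j=\sum_ic_{ij}>0$ and $v_j=c_{j0}>0$, and give each arrow from $j$ to $i$ the weight $w_iv_j$. From $c^2=dc$ we get
$$\sum_iw_ic_{ij}v_j\ =\ d\,w_jv_j\ =\ \sum_iw_jc_{ji}v_i,$$
so at each vertex the outgoing and incoming weights agree. Summing over $\Sigma$, we find that no arrow enters $\Sigma$ from outside. As $0$ has an arrow to every vertex, $\Sigma$ is empty.

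Let $L$ be a composition factor of $V$ over $A$. Then $\Ind L$ is a non zero subquotient of $\Phi V$, so it has some $V_j$ as a composition factor, and
$$d\,[\Ind L:V]=[\Phi(\Ind L):V]\geq c_{0j}>0.$$
The sum of the numbers $[\Ind L:V]$ along a composition series of $V$ over $A$ is $c_{00}$. Hence the length of $V$ is at most $c_{00}$, and $c_{00}\leq d$ because $c_{00}^2\leq dc_{00}$.
\end{pf}

\begin{rem}
The bound is attained when a group $G$ of order $d$ acts by translations on the set algebra $A=k^G$ and $V=A$.
\end{rem}

The inequality for the dimension in the next result is proved in \cite{bcf} assuming that $A$ has finite left Goldie rank.

\begin{cor}
Assume that $A\neq0$ has no $H$-stable left ideals other than $0$ and $A$. Then $A$ is left Artinian, and its dimension as a right vector space over the division algebra $A^H$ is at most $d$.
\end{cor}

\begin{pf}
The $F$-module $A$ is simple, so it has finite length over $A$. Its $F$-endomorphisms are the right multiplications by invariants. Given $m$ elements which are right independent over $A^H$, the density theorem provides a surjection from $F\cong A^d$ to $A^m$. Comparing lengths over $A$ gives $m\leq d$.
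\end{pf}

\section{Uniform modules}

A prime algebra is in general not simple as a bimodule over itself, but it is uniform. For this reason we extend Theorem \ref{clifford} to uniform modules.

\begin{defn}
Let $V$ be a uniform $F$-module. An inclusion $N'\subset N$ of $A$-submodules of $V$ is \emph{deep} if $N\cap V'\not\subset N'$ for every non zero $F$-submodule $V'$.
\end{defn}

Since $V$ is uniform, the composite of two inclusions which are not deep is not deep.

\begin{lem}\label{deep}
In a chain $N_0\subset N_1\subset N_2\subset\cdots$ of $A$-submodules of a uniform $F$-module $V$, at most $d$ of the inclusions $N_j\subset N_{j+1}$ are deep.
\end{lem}

\begin{pf}
For an $A$-submodule $N$, let $N^\perp$ be the set of elements of $V^\vee$ having a representative $V'\to E$ which vanishes on $N\cap V'$. This is a $\Gamma$-submodule, and $N_{j+1}^\perp\subset N_j^\perp$. There is an $A$-linear map $V\to E$ with kernel $N_j$. Its class lies in $N_j^\perp$, and it does not lie in $N_{j+1}^\perp$ if the inclusion is deep. By Lemma \ref{dual} and Theorem \ref{clifford}, the length of $V^\vee$ over $\Gamma$ is at most $d$.
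\end{pf}

We also need to control the union of the chain. The following statement plays the role of the Artin--Rees lemma.

\begin{thm}\label{AR}
Let $V$ be a uniform $F$-module and let $N_0\subset N_1\subset\cdots$ be $A$-submodules with union $N$. There are an index $j$ and a non zero $F$-submodule $V'$ such that $N\cap V'\subset N_j$.
\end{thm}

\begin{pf}
Suppose on the contrary that all the inclusions $N_j\subset N$ are deep. Together with uniformity, this means that for all non zero $v,v'\in V$ and all $j$ there are $s,s',s''\in F$ with
\begin{equation}\label{witness}
sv=s'v'\neq0\qquad\mbox{and}\qquad s''v\in N\setminus N_j.
\end{equation}

We first reduce to the case where $V$ is countable. Fix a basis of $H$ and a countable subfield $k_0$ containing all the structure constants. The $k_0$-span $H_0$ of the basis is a Hopf algebra of dimension $d$ over $k_0$. Start with the subalgebra $k_0$ of $A$ and the $H_0$-module generated by a non zero vector. At each step, choose $s,s',s''$ for all $j$ and all non zero $v,v'$ obtained so far, and adjoin their coefficients to the subalgebra. Then pass to the $H_0$-stable $k_0$-subalgebra which is generated, and to the submodule generated over its smash product with $H_0$. The union of these steps is a countable module over a smash product with $H_0$ in which (\ref{witness}) can always be solved. We replace $V$ by this module and intersect the chain with it.

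Now $V$ has countably many cyclic submodules. Taking finite intersections, we get non zero $F$-submodules $V_1\supset V_2\supset\cdots$ such that every non zero $F$-submodule contains one of them. By Lemma \ref{deep} we may discard finitely many terms of the chain and assume that no inclusion $N_0\subset N_j$ is deep. The inclusion $N_0\subset N$ is still deep. Any finite subset of $N$ lies in some $N_j$, so we can choose successively integers $p_1<p_2<\cdots$ and elements $x_i$ such that
$$x_i\in(N\cap V_{p_i})\setminus N_0\qquad\mbox{and}\qquad(N_0+Ax_1+\cdots+Ax_i)\cap V_{p_{i+1}}\subset N_0.$$

We claim that $x_i\notin N_0+\sum_{l\neq i}Ax_l$. Otherwise $x_i=y+z$ with $y\in N_0+\sum_{l<i}Ax_l$ and $z\in V_{p_{i+1}}$. Then $y=x_i-z$ lies in $V_{p_i}$, so $y\in N_0$. Next $z=x_i-y$ lies in $(N_0+Ax_i)\cap V_{p_{i+1}}$, so $z\in N_0$. This contradicts $x_i\notin N_0$.

For $0\leq q\leq d+1$, let $M_q$ be the sum of $N_0$ and of those $Ax_i$ for which the remainder of $i$ modulo $d+1$ is less than $q$. For $q\leq d$, the claim shows that $M_{q+1}\setminus M_q$ contains $x_i$ for arbitrarily large $i$. So the $d+1$ inclusions $M_q\subset M_{q+1}$ are all deep, against Lemma \ref{deep}.
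\end{pf}

\begin{cor}\label{noeth}
A Noetherian $A\#H$-module is Noetherian over $A$. In particular, if $A$ satisfies the ascending chain condition on $H$-stable left ideals, then $A$ is left Noetherian.
\end{cor}

\begin{pf}
Let $V$ be a counterexample. By Noetherian induction we may assume that all its proper quotients over $F$ are Noetherian over $A$. Then $V$ is uniform, for otherwise it would embed in the direct sum of two such quotients. Given an ascending chain of $A$-submodules, Theorem \ref{AR} provides $V'\neq0$ such that the intersections with $V'$ become stationary. So do the images in $V/V'$, and hence the chain itself. This is a contradiction.
\end{pf}

\section{Integral equations}

We now apply Theorem \ref{AR} to bimodules. The Hopf algebra $H'=H\otimes H^{\rm cop}$ acts factor by factor on $A'=A\otimes A^{\rm op}$, which becomes an $H'$-module algebra.

\begin{lem}\label{bimodule}
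An $F$-bimodule $V$ is an $A'\#H'$-module through $(a\otimes b)v=avb$ and $(h\otimes g)v=hvS(g)$. Its $A'\#H'$-submodules are the $F$-sub-bimodules, and its $A'$-submodules are the $A$-sub-bimodules.
\end{lem}

\begin{pf}
The relations of the smash product follow from the equalities $ha=(h_1\cdot a)h_2$ and $bS(g)=S(g_1)(g_2\cdot b)$, which hold in $F$. The description of the submodules follows because $S$ is surjective.
\end{pf}

\begin{prop}\label{element}
Every element of $A\#H$ is integral over $A$.
\end{prop}

\begin{pf}
Let $r\in F$, and let $L_j$ be the set of sums of $A$-monomials in $r$ of degrees at most $j$. The $L_j$ form an ascending chain of $A$-sub-bimodules, with union $L$ say, and $L_iL_j\subset L_{i+j}$. Hence the set
$$\mathcal M=\bigcup_{n\geq1}\,(r^n+L_{n-1})$$
is closed under multiplication. We have to show that it contains $0$.

If it does not, let $\mathfrak p$ be a two sided ideal of $F$ which is maximal among those disjoint from $\mathcal M$. Two ideals strictly containing $\mathfrak p$ both meet $\mathcal M$, hence so does their intersection. Therefore $F/\mathfrak p$ is a uniform $A'\#H'$-module. Theorem \ref{AR}, applied to $H'$ and to the images of the $L_j$, gives an index $j$ and an ideal $I\supsetneq\mathfrak p$ such that
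$$L\cap I\subset L_j+\mathfrak p.$$
Choose $y\in I\cap(r^n+L_{n-1})$. Multiplying by a power of $r$, we may assume $n>j$. Then $y-l\in\mathfrak p$ for some $l\in L_j\subset L_{n-1}$. But $y-l$ belongs to $\mathcal M$, a contradiction.
\end{pf}

\begin{thm}\label{smash}
For each $d$ there is an integer $n(d)$ with the following property. For every field, every Hopf algebra $H$ of dimension $d$ and every $H$-module algebra $A$, the smash product $A\#H$ is fully integral of degree $n(d)$ over $A$.
\end{thm}

\begin{pf}
An element which is integral of some degree is integral of every larger degree. We first show that one degree serves for all elements in all cases. Otherwise there are, for each $m$, a field $k_m$, a Hopf algebra $H_m$ of dimension $d$, a module algebra $A_m$ and an element $x_m\in A_m\#H_m$ which is not integral of degree $m$. Take ultraproducts along a non principal ultrafilter. We get a field, a Hopf algebra $H$ of dimension $d$ over it, and an $H$-module algebra $A$. As $d$ is fixed, $A\#H$ is the ultraproduct of the $A_m\#H_m$. By Proposition \ref{element} the class of $(x_m)$ satisfies an integral equation of some degree $n$. This equation has finitely many terms, so it holds for infinitely many $m$. Taking $m\geq n$ gives a contradiction.

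Let $n=n(d)$ be this common degree and let $r_1,\dots,r_n\in A\#H$. Let $H$ act on $\tilde A=A\otimes k\langle z_1,\dots,z_n\rangle$ through the first factor, so that $\tilde A\#H=(A\#H)\otimes k\langle z_1,\dots,z_n\rangle$. For $r=\sum r_i\otimes z_i$, write $r^n$ as a sum of $\tilde A$-monomials in $r$ of degrees less than $n$, and compare the coefficients of the word $z_1\cdots z_n$. On one side we find $r_1\cdots r_n$. On the other we find a sum of $A$-monomials in $r_1,\dots,r_n$ of degrees less than $n$.
\end{pf}

We pass to the invariants by cutting down with an idempotent, as Quinn does for groups in \cite{q1}. The \emph{trace map} $A\to A^H$ sends $a$ to $\Lambda\cdot a$. It is surjective whenever $H$ is semi-simple, since it multiplies invariants by $\varepsilon(\Lambda)$.

\begin{thm}\label{invariants}
Let $H$ be a Hopf algebra of dimension $d$ and let $A$ be an $H$-module algebra with surjective trace map. Then $A$ is fully integral of degree $n(d)$ over $A^H$.
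\end{thm}

\begin{pf}
Choose $c\in A$ with $\Lambda\cdot c=1$, and let $e$ be the product $\Lambda c$ in $F$. Define a linear map $\theta:F\to A^H$ by $\theta(ah)=\varepsilon(h)\,\Lambda\cdot(ca)$, so that $\theta(1)=1$. In $F$ we have $\Lambda x\Lambda=(\Lambda\cdot x)\Lambda$ for $x\in A$, and the invariants commute with $H$. Therefore
$$e\,s\,\Lambda b=\Lambda\,\theta(s)\,b\qquad\mbox{for }s\in F\mbox{ and }b\in A.$$

Choose $f\in H^*$ with $f\rightharpoonup\Lambda=1$. Then $f\rightharpoonup(\Lambda b)=b$ for $b\in A$. The algebra $T=F\#H^*$ acts on $F$, with $F$ acting by left multiplication. For $a\in A$ let $\hat a$ be the product $(\Lambda a)\,f\,e$ in $T$. The preceding formulas show that $\hat a$ sends $s\Lambda b$ to $\Lambda\,a\,\theta(s)\,b$. By induction on $p$, if $s_0,\dots,s_p\in F$ and $a_1,\dots,a_p\in A$, then the element $e\,s_0\hat a_1s_1\cdots\hat a_ps_p$ of $T$ sends $\Lambda$ to
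$$\Lambda\,\theta(s_0)\,a_1\,\theta(s_1)\cdots a_p\,\theta(s_p).$$

Now let $n=n(d)$ and $a_1,\dots,a_n\in A$. By Theorem \ref{smash} applied to $H^*$, the product $\hat a_1\cdots\hat a_n$ is a sum of $F$-monomials in the $\hat a_i$ of degrees less than $n$. Multiply this equality on the left by $e$ and apply both sides to $\Lambda$. Since the map $b\mapsto\Lambda b$ from $A$ to $F$ is injective, we obtain $a_1\cdots a_n$ as a sum of $A^H$-monomials in the $a_i$ of degrees less than $n$.
\end{pf}

Finally, semi-simplicity is also necessary. A similar necessity, for polynomial identities, was observed by Yu. Bahturin and V. Linchenko \cite{bl}.

\begin{thm}\label{characterization}
For a Hopf algebra $H$ of finite dimension $d$ over any field, the following are equivalent.
\begin{enumerate}
\item $H$ is semi-simple.
\item Every $H$-module algebra $A$ is fully integral of degree $n(d)$ over $A^H$.
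\item Every $H$-module algebra $A$ is integral over $A^H$.
\end{enumerate}
\end{thm}

\begin{pf}
Theorem \ref{invariants} shows that (1) implies (2), and (2) clearly implies (3). Suppose that $H$ is not semi-simple, so $\varepsilon(\Lambda)=0$. On $H\otimes k[y]$ consider the associative product
$$(h\otimes p)(h'\otimes p')=\varepsilon(h')\,h\otimes pp',$$
and let $A$ be obtained by adjoining a unit. Left multiplication on the factor $H$, together with the trivial action on the new unit, makes $A$ an $H$-module algebra. Its invariants are $A^H=k1\oplus(\Lambda\otimes k[y])$. The algebra map $A\to k[y]$ given by $h\otimes p\mapsto\varepsilon(h)p$ is surjective and sends $A^H$ to $k$. Since $y$ is not algebraic over $k$, a preimage of $y$ is not integral over $A^H$.
\end{pf}

\begin{rem}
The integer $n(d)$ comes from a compactness argument, and the proof gives no explicit value for it.
\end{rem}

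\end{document}
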